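\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\d{{\rm d}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\red{\mathcal{R}}
\def\blue{\mathcal{B}}
\def\eps{\varepsilon}

\begin{document}

\title{On altruistic and minimal matchings of Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching is altruistic if no finite set of its edges can be rematched so that the longest one becomes shorter. Holroyd, Janson and W\"astlund left open whether Poisson processes admit such matchings in dimensions $d\ge2$. We show that they do, both for one colour and for two. For one colour, and for two colours with $d\ge3$, the matching can be chosen isometry-invariant, with edge lengths having the optimal tail $e^{-ct^d}$. For two colours in the plane, we use a degree argument and make no claim of invariance. That argument also yields locally optimal planar matchings for the cost $|x-y|^\gamma$ and every finite $\gamma>1$, where invariant ones are known not to exist.
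\end{abstract}

\section{Introduction}
\label{introSec}
Optimal matchings of finitely many random points are a classical subject of geometric probability. Most of the theory concerns the size of the optimal cost, be it a sum of powers of the edge lengths or the length of the longest edge. See \cite{akt,ls,sy} for the orders of magnitude and \cite{aggt,copw} for recent refinements. For a Poisson process in the whole space every matching has infinite cost, and optimality has to be understood locally. The best-known locally optimal matching is the stable one \cite{hpps}, where the shortest edges have priority and a few points end up with very distant partners.

At the other extreme, one may give priority to the longest edges. In a finite set, this means making the longest edge as short as possible, then the second longest, and so on. In an infinite Poisson process there is no longest edge to start from. Does a matching of this kind exist nevertheless?

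This question was raised by Holroyd, Janson and W\"astlund \cite{hjw}. To state it, let $\red$ and $\blue$ be independent Poisson processes of intensity $1$ in $\R^d$, whose points are called red and blue. A \emph{one-colour matching} is a partition of $\red$ into pairs, and a \emph{two-colour matching} is a bijection between $\red$ and $\blue$. Thus, all our matchings are perfect. We write $M(x)$ for the partner of $x$ and call the matched pairs \emph{edges}.

For $\gamma\in(0,\infty]$, a matching is \emph{$\gamma$-minimal} if no rematching of finitely many edges decreases the $\ell^\gamma$-norm of the vector of their lengths. An $\infty$-minimal matching is called \emph{altruistic}. In \cite{hjw}, altruism is defined by comparing the decreasingly ordered lengths lexicographically. The two definitions agree, because distances between Poisson points are almost surely distinct and common edges can be cancelled.

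The paper \cite{hjw} also treats $\gamma\le0$, and proves existence for every $\gamma$ when $d=1$. For $d\ge2$ it constructs translation-invariant $\gamma$-minimal matchings in three cases:
\begin{enumerate}
\item one colour and $\gamma<\infty$,
\item two colours, $d=2$ and $\gamma<1$,
\item two colours, $d\ge3$ and $\gamma<\infty$.
\end{enumerate}
In all remaining cases, the existence of any $\gamma$-minimal matching, invariant or not, is left open. The planar two-colour problems with $\gamma=1$ and $\gamma=\infty$ are singled out there. Huesmann, Mattesini and Otto \cite{hmo} subsequently ruled out stationary two-colour solutions in the plane for $1<\gamma<\infty$. We settle the existence question for all $\gamma>1$, including $\gamma=\infty$.

Our starting point is the work of Hirsch and Last \cite{hl} on maximal hard-core thinnings. They optimize within the cells of a tessellation, obtain stationary optimizers as subsequential limits, and characterize these by finite swaps. For very steep weights, they control the optimizer through a percolation estimate. A matching is a hard-core thinning of the set of candidate edges, two edges being in conflict if they share an endpoint, and altruism corresponds to infinitely steep weights. We follow the same scheme; related limit arguments appear in \cite{hol,hjw}. Two things are missing in our setting. There is no intensity to optimize when $\gamma=\infty$, and edges may escape to infinity in the limit. Hence, the main task is to extract a priori bounds on the edge lengths from swaps alone.

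For one colour, swaps of two edges suffice.

\begin{theorem}
\label{oneThm}
Let $d\ge2$. There is an altruistic one-colour matching $M$ such that the law of $(\red,M)$ is isometry-invariant and, for constants $c,C>0$ depending only on $d$,
\begin{align}
\label{tailEq}
\P\big(|M(x)-x|>t\text{ for some point $x$ with }|x|<1\big)\le Ce^{-ct^d},\qquad t>0.
\end{align}
\end{theorem}

The exponent $d$ cannot be improved, since a ball of radius $t$ is empty with probability $e^{-c't^d}$.

For two colours, a long edge may be forced by an imbalance in a large region, so that swaps of unbounded size have to be considered. We show that every long edge meets a connected wall across which the transport is saturated. For $d\ge3$, such walls are unlikely, by the coarse-graining method that Fisher, Fr\"ohlich and Spencer \cite{ffs} developed for the random-field Ising model.

\begin{theorem}
\label{twoThm}
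Let $d\ge3$. There is an altruistic two-colour matching $M$ such that the law of $(\red,\blue,M)$ is isometry-invariant and \eqref{tailEq} holds.
\end{theorem}

In the plane, imbalances accumulate over all scales, and the estimate behind Theorem~\ref{twoThm} fails. For the quadratic transport between a Poisson process and Lebesgue measure, Goldman, Huesmann and Otto \cite{gho} obtain an infinite-volume limit by subtracting a divergent shift. This relies on the fact that translating one marginal preserves quadratic optimality, which is false for other costs. Instead, we let the finite problem depend on a vector parameter and choose it so that the flow nearly stands still at the origin on all scales.

\begin{theorem}
\label{planeThm}
Let $d=2$ and $\gamma\in(1,\infty]$. Almost surely, there is a $\gamma$-minimal two-colour matching $M$ with $|M(x)-x|=o(|x|)$ as $|x|\to\infty$. If $\gamma=\infty$ and $\alpha>0$, then $M$ can be chosen so that $|M(x)-x|=O(|x|^\alpha)$.
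\end{theorem}

The parameter is found by a degree argument in the spirit of Wa\.zewski's retract principle. The required large-scale regularity is proved by compactness, following Avellaneda and Lin \cite{al}. For finite $\gamma$, the resulting approximation by solutions of a nonlinear Laplace equation is a qualitative form of the linearization results in \cite{gho,koch}. For $\gamma=\infty$, we show that the large-scale flow has an infinity harmonic stream function and controls every single edge. The regularity theorem of Evans and Savin \cite{es} then applies.

Together with \cite{hjw}, these theorems give $\gamma$-minimal matchings for all $d$, all $\gamma$ and both colour schemes, except for two colours with $(d,\gamma)=(2,1)$, which we do not treat. We also do not decide whether an altruistic two-colour matching in the plane can be invariant, nor whether the matchings in Theorems~\ref{oneThm} and~\ref{twoThm} can be taken to be factors.

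Theorems~\ref{oneThm}, \ref{twoThm} and~\ref{planeThm} are proved in Sections~\ref{oneSec}, \ref{twoSec} and~\ref{planeSec}. The regularity estimate used in Section~\ref{planeSec} is established in Section~\ref{regSec}.

\section{Proof of Theorem~\ref{oneThm}}
\label{oneSec}
In this section and the next, $c$ and $C$ denote positive constants depending only on $d$. Let $L\ge2$ be a power of two. Place $L^d$ independent uniform points in $Q_L=[0,L)^d$, or $L^d$ points of each colour. Let $M_L$ be the matching whose decreasingly ordered edge lengths are lexicographically smallest. It is altruistic.

For a power of two $a\in[1,L]$, we partition $Q_L$ into \emph{$a$-cubes} of side length $a$. The \emph{scale} of an edge of length $\ell\ge20\sqrt d$ is the power of two $a$ with
$$20\sqrt d\,a\le\ell<40\sqrt d\,a.$$
First, we reduce Theorems~\ref{oneThm} and~\ref{twoThm} to an estimate in finite volume.

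\begin{lemma}
\label{limLem}
Suppose that for all $L$ and $a$, and for every $a$-cube $Q$,
\begin{align}
\label{scaleEq}
\P(\text{$M_L$ has an edge of scale $a$ with an endpoint in $Q$})\le Ce^{-ca^d}.
\end{align}
Then the corresponding Poisson model has an isometry-invariant altruistic matching satisfying \eqref{tailEq}.
\end{lemma}
\begin{proof}
Tile $\R^d$ by translates of $Q_L$, and put an independent copy of the points and of $M_L$ in each tile. Apply a uniform shift in $Q_L$, followed by a uniform orthogonal map. The result is isometry-invariant. Summing \eqref{scaleEq} over $a$ shows that it satisfies \eqref{tailEq}, uniformly in $L$.

Regard the matching as a point process on $\R^d\times\R^d$, listing both orientations of each edge in the one-colour case. As $L\to\infty$, the points converge in distribution to the Poisson model. Since the matching is a subset of the pairs of points, the joint laws are tight. Pass to a convergent subsequence and, by Skorokhod's theorem, assume almost sure vague convergence. The limit is isometry-invariant. Each Poisson point is the limit of exactly one approximating point, so the limiting edges form a possibly partial matching $M$.

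If a point of the open unit ball has no partner in $M$ within distance $t$, then the same is eventually true for the approximations. By Fatou's lemma, this has probability at most $Ce^{-ct^d}$. Hence, $M$ is perfect and satisfies \eqref{tailEq}.

Finally, if finitely many edges of $M$ in the open ball of radius $t$ can be rematched with a smaller maximal length, then this is eventually true for the approximations as well. There it requires the ball to meet two tiles, which has probability at most $Ct/L$. Thus, $M$ is altruistic.
\end{proof}

Next, we show that a long one-colour edge must pass through a nearly empty ball.

\begin{lemma}
\label{emptyLem}
If an altruistic one-colour matching has an edge $\{x,y\}$ of length $\ell$, then at most $C$ points lie within distance $\ell/20$ of $(x+y)/2$.
\end{lemma}
\begin{proof}
Any two edges $\{u,v\}$ and $\{u',v'\}$ satisfy
\begin{align}
\label{pairEq}
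\max\{|u-u'|,|v-v'|\}\ge\max\{|u-v|,|u'-v'|\}.
\end{align}
Let $x'$ be a point in the ball under consideration, with partner $y'$. Since $|x-x'|<\ell$, inequality \eqref{pairEq} gives $|y-y'|\ge\ell$. Hence, $w'=y'-x'$ has length at least $0.45\,\ell$, and $y'$ lies outside the ball.

Let $x''$ be a second such point, with $y''$ and $w''$ defined accordingly and $|w'|\ge|w''|$. Suppose that the angle between $w'$ and $w''$ is at most $30^\circ$. Shortening $w'$ does not increase $|w'|-|w'-w''|$, so
$$|w'|-|w'-w''|\ge(1-2\sin15^\circ)|w''|>\ell/10.$$
As $|x'-x''|\le\ell/10$, both $|x'-x''|$ and $|y'-y''|$ are smaller than $|w'|$. This contradicts \eqref{pairEq}. Hence, the directions are pairwise more than $30^\circ$ apart, and their number is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{oneThm}]
Suppose that an edge of scale $a$ has an endpoint in $Q$. By Lemma~\ref{emptyLem}, the $a$-cube containing its midpoint holds at most $C$ points. There are boundedly many candidates for this cube, and each holds a binomial number of points with mean $a^d$. This gives \eqref{scaleEq}, and Lemma~\ref{limLem} applies.
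\end{proof}

\section{Proof of Theorem~\ref{twoThm}}
\label{twoSec}
Fix $L$ and $a$, and identify the $a$-cubes with the sites of a grid. Two cubes are \emph{adjacent} if they share a facet. Fix an even integer $K\ge40\sqrt d+1$, and call two cubes \emph{linked} if their sites have $\ell^\infty$-distance at most $K$. For a set $A$ of cubes, $R(A)$ and $B(A)$ denote the numbers of red and blue points in these cubes, and $\partial A$ is the set of adjacent pairs with exactly one member in $A$.

A \emph{wall} is a pair $(\Gamma,A)$ of sets of cubes such that $\Gamma$ is non-empty and connected by links, and every pair in $\partial A$ has a member in $\Gamma$. The wall is \emph{saturated} if
$$R(A)-B(A)\ge B(\Gamma).$$

\subsection{Walls from long edges}
The natural obstruction to shortening an edge is a set violating Hall's condition. Such a set may have many holes, and longer edges may jump between them. To isolate one boundary component, we let the admissible length of a new edge depend on the edges it replaces.

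\begin{lemma}
\label{wallLem}
Almost surely, every edge of scale $a$ in the two-colour matching $M_L$ meets a cube of $\Gamma$ for some saturated wall $(\Gamma,A)$.
\end{lemma}
\begin{proof}
Let $e=(r,b)$ be the edge, with red endpoint $r$ and length $\ell$. For distinct edges $e'=(r',b')$ and $e''=(r'',b'')$, write $e'\to e''$ if
$$|r'-b''|<\max\{\ell,|e'|,|e''|\}.$$
No directed cycle passes through $e$, since rematching along a simple such cycle would decrease its maximal length. Let $W$ be the set of edges reachable from $e$ in one or more steps, so that $e\notin W$. Call the red endpoints of $W\cup\{e\}$ \emph{inner}, and the blue endpoints of all edges outside $W$ \emph{outer}. Then
\begin{align}
\label{sepEq}
|r'-b''|\ge\max\{\ell,|e'|,|e''|\}\qquad\text{if $r'$ is inner and $b''$ is outer.}
\end{align}

A cube is \emph{inner} if it contains an inner point, \emph{outer} if it contains an outer point, and \emph{neutral} otherwise. By \eqref{sepEq}, inner and outer cubes are distinct and do not touch. Thus, $e$ meets a neutral cube. Let $\Gamma$ be the component of this cube among the neutral cubes, with respect to links.

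Put $h=0$ on inner cubes and $h=1$ on all others. Every adjacent pair on which $h$ changes contains a neutral cube. Let $\omega$ be the increment of $h$ on those adjacent pairs that have a member in $\Gamma$, and let $\omega=0$ on the remaining pairs. The neutral cubes in an elementary square of the grid are linked to each other. Hence, $\omega$ sums to zero around each such square, and is the gradient of a function $\tilde h$ on the grid.

The set $\Gamma^+$ of sites within distance $K/2$ of $\Gamma$ is connected by adjacency and contains no neutral cube outside $\Gamma$. Therefore, we can normalize $\tilde h=h$ on $\Gamma^+$. Since $\omega$ vanishes on all pairs not contained in $\Gamma^+$, the function $\tilde h$ takes only the values $0$ and $1$. With $A=\{\tilde h=0\}$, the pair $(\Gamma,A)$ is a wall.

We claim that every edge $e'=(r',b')$ satisfies
\begin{align}
\label{fluxEq}
\tilde h(b')-\tilde h(r')\ge\one\{\text{$b'$ lies in a cube of $\Gamma$}\}.
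\end{align}
Summing over all edges then gives saturation. Almost surely, the segment from $r'$ to $b'$ runs through a sequence of successively adjacent cubes, and the left-hand side of \eqref{fluxEq} is the sum of $\omega$ along this sequence.

First, let $e'\in W$. The sequence starts in an inner cube. By \eqref{sepEq}, the segment can touch an outer cube only within distance $\sqrt d\,a$ of $b'$. Consequently, in each maximal run of non-inner cubes, all neutral cubes belong to a single component. A run followed by an inner cube contributes $0$. A final run contributes $1$ if its component is $\Gamma$, and $0$ otherwise. This proves \eqref{fluxEq}.

Second, let $e'\notin W$. Then $b'$ lies in an outer cube, so the right-hand side of \eqref{fluxEq} is zero. By \eqref{sepEq}, the segment can touch an inner cube only within distance $\sqrt d\,a$ of $r'$. Thus, all changes of $h$ along the sequence involve a single component, and the sum of $\omega$ is either $0$ or $1-h(r')\ge0$.
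\end{proof}

\subsection{Saturated walls are unlikely}
The next estimate is the only place where $d\ge3$ is needed. Its proof adapts the argument of \cite{ffs}.

\begin{lemma}
\label{peierlsLem}
Let $d\ge3$ and let $z$ be an $a$-cube. The probability that there is a saturated wall $(\Gamma,A)$ with $z\in\Gamma$ is at most $Ce^{-ca^d}$.
\end{lemma}
\begin{proof}
Put $\mu=a^d$, which we may assume to be large. There are at most $C^n$ choices for $\Gamma$ with $|\Gamma|=n$, and each satisfies $\P(B(\Gamma)\le\mu n/2)\le e^{-\mu n/8}$. It therefore suffices to show that, with probability at least $1-Ce^{-c\mu}$, all walls with $z\in\Gamma$ satisfy $R(A)-B(A)\le\mu|\Gamma|/2$.

Fix $n=|\Gamma|$. Partition the grid into \emph{$k$-blocks} of $2^{kd}$ sites, for $0\le k\le N$, where $2^N=L/a$. Let $A_k$ be the union of the $k$-blocks of which $A$ occupies more than half. Then $A_0=A$ and $R(A_N)=B(A_N)$. Hence, with $g_k=\one_{A_k}-\one_{A_{k+1}}$,
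$$R(A)-B(A)=\sum_{k<N}Z(g_k),\qquad Z(g)=\sum_{x\text{ red}}g(x)-\sum_{y\text{ blue}}g(y).$$

If $g_k\ne0$ on a $k$-block, then both $A$ and its complement occupy at least $2^{kd-1}$ sites of the $(k+1)$-block containing it. By the isoperimetric inequality in a discrete cube, this larger block contains at least $c2^{k(d-1)}$ pairs of $\partial A$. In particular, it meets $\Gamma$. Since $|\partial A|\le2dn$, the function $g_k$ is supported on at most
$$m_k=Cn2^{-k(d-1)}$$
blocks. Only those $k$ with $m_k\ge1$ need to be considered.

To count the possible functions $g_k$, list their $m\le m_k$ blocks in the order in which a depth-first walk on a spanning tree of $\Gamma$, started at $z$, meets the corresponding larger blocks. The successive differences of the block positions, starting from the block of $z$, have total $\ell^1$-norm at most $Cn$. Including the signs of $g_k$, the number of possibilities is at most
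$$\sum_{m\le m_k}2^{(d+1)m}\binom{\lceil Cn\rceil+dm}{dm}\le\exp\big(C(k+1)m_k\big).$$

Each of these functions is bounded by $1$ and has support of volume at most $C\mu n2^k$. By Bernstein's inequality,
$$\P\Big(Z(g_k)>\frac{\mu n}{4(k+1)^2}\Big)\le\exp\big(-c\mu n2^{-k}(k+1)^{-4}\big).$$
Because $d\ge3$, we have $(k+1)m_k\le Cn2^{-k}(k+1)^{-4}$. Thus, for large $\mu$, the same bound with a smaller $c$ holds for the union over all $g_k$. Moreover, $m_k\ge1$ implies $2^k\le C\sqrt n$, so that the bound is at most $\exp(-c\mu n^{1/3})$. Summing over the $O(\log(2n))$ relevant values of $k$ and over $n$ gives $Ce^{-c\mu}$. Since $\sum_{k\ge0}(k+1)^{-2}<2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoThm}]
An edge of scale $a$ with an endpoint in $Q$ meets only cubes linked to $Q$. Hence, Lemmas~\ref{wallLem} and~\ref{peierlsLem} give \eqref{scaleEq}, and Lemma~\ref{limLem} applies.
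\end{proof}

\section{Proof of Theorem~\ref{planeThm}}
\label{planeSec}
From now on, $d=2$ and $\gamma\in(1,\infty]$ is fixed, and constants may depend on $\gamma$. We write $D(x,r)$ for an open disc, $D_r=D(0,r)$, and $|\cdot|$ also for area.

\subsection{Monotone plans}
For a degree argument, we need solutions that vary continuously. We therefore allow fractional matchings. A \emph{plan} is a finitely supported function $\pi:\red\times\blue\to[0,1]$ whose row and column sums, called its \emph{marginals}, are at most $1$. It is \emph{full} in a disc if the marginals equal $1$ at all points of that disc. It is \emph{monotone} if any pairs $(x_1,y_1),\dots,(x_k,y_k)$ in its support satisfy
\begin{align}
\label{monEq}
\big\|(|x_i-y_i|)_{i\le k}\big\|_\gamma\le\big\|(|x_i-y_{i+1}|)_{i\le k}\big\|_\gamma,\qquad y_{k+1}=y_1.
\end{align}
For $\gamma=\infty$, this notion is due to Champion, De Pascale and Juutinen \cite{cdj}. A matching whose edges satisfy \eqref{monEq} is $\gamma$-minimal.

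Almost surely, equality never holds in \eqref{monEq} for $2k\ge4$ distinct points. For $\gamma=\infty$, this is because distances are distinct. For $\gamma<\infty$, the difference of the two sides is a non-trivial analytic function of the points. We work on this event.

\begin{lemma}
\label{planLem}
Fix finite sets of red and blue points. For any $[0,1]$-valued marginals on these sets with equal total mass, there is a unique monotone plan. It minimizes $\sum\pi(x,y)|x-y|^\gamma$ if $\gamma<\infty$, and the largest length in the support if $\gamma=\infty$. It depends continuously on the marginals.
\end{lemma}
\begin{proof}
For $\gamma<\infty$, take a minimizer of the cost. For $\gamma=\infty$, order the pairs from the longest to the shortest and minimize their masses lexicographically. In both cases, a cycle violating \eqref{monEq} would allow an improvement, so the plan is monotone.

If two different monotone plans had the same marginals, their difference would be alternately positive and negative along a simple cycle. Applying \eqref{monEq} to both plans would give equality on this cycle, which is excluded. Finally, limits of monotone plans are monotone, so continuity follows from uniqueness and compactness.
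\end{proof}

We say that a point set has \emph{$(r,\lambda)$-cells} if its points $x\in[-5r,5r]^2$ can be given disjoint Borel sets $C(x)\subset D(x,\lambda)$ of area $1$ that cover $D_{4r}$.

\begin{lemma}
\label{cellLem}
Let $\theta\in(0,1)$ and $r_k=\theta^{-k}$. Almost surely, both $\red$ and $\blue$ have $(r_k,\log r_k)$-cells for all large $k$.
\end{lemma}
\begin{proof}
We use the Leighton--Shor theorem \cite{ls} in the following form \cite[Theorem 1.1]{gts}. For $N$ independent uniform points in the unit square, with probability at least $1-C/N$, the square can be partitioned into $N$ sets of equal area, each within distance $CN^{-1/2}(\log N)^{3/4}$ of its own point.

Apply this, after scaling, to the $N$ points of one colour in $[-5r,5r]^2$, where $r=r_k$. By the Borel--Cantelli lemma, for all large $k$ the partition exists and $|N-100r^2|\le r(\log r)^{3/4}$. Dilating the partition so that its sets have area $1$ moves them by $O((\log r)^{3/4})$.
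\end{proof}

The size and the mean flow of a plan in $D_r$ are measured by
$$\Lambda_\pi(r)=\Big(\frac1{|D_r|}\sum_{x\in D_r\text{ or }y\in D_r}\pi(x,y)|x-y|^\gamma\Big)^{1/\gamma},\qquad
J_\pi(r)=\frac1{|D_r|}\sum_{x\in D_r}\sum_{y}\pi(x,y)(y-x).$$
For $\gamma=\infty$, we let $\Lambda_\pi(r)$ be the largest length of a pair in the support with an endpoint in $D_r$. For finite $\gamma$, single pairs are controlled by the following standard consequence of two-point monotonicity; compare \cite{bjr}.

\begin{lemma}
\label{longLem}
Let $\gamma<\infty$. Suppose that both colours have $(r,\lambda)$-cells and that $\pi$ is monotone and full in $D_{2r}$. If a pair in the support has length $T$ and an endpoint in $D_r$, then
$$\min\{T,r\}\le C\lambda+C\big(r^2\Lambda_\pi(2r)^\gamma\big)^{1/(\gamma+2)}.$$
\end{lemma}
\begin{proof}
Let the pair be $(x,y)$, where by symmetry $x\in D_r$. Put $s=\min\{T,r\}/2$, and let $z$ be the point of the segment at distance $s$ from $x$. Choose $\kappa\in(0,1)$ with $(1+2\kappa)^\gamma+(1+\kappa)^\gamma<2^\gamma$. If $(x',y')$ is in the support, with $|x'-z|\le\kappa s$ and $|x'-y'|\le\kappa s$, then $T\ge2s$ gives
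$$|x-y'|^\gamma+|x'-y|^\gamma\le\big((1+2\kappa)s\big)^\gamma+\big(T-(1-\kappa)s\big)^\gamma<T^\gamma.$$
This contradicts \eqref{monEq}. Hence, all pairs starting in $D(z,\kappa s)\subset D_{2r}$ are longer than $\kappa s$. If $\kappa s\ge2\lambda$, this disc contains at least $cs^2$ red points, and so $s^{\gamma+2}\le Cr^2\Lambda_\pi(2r)^\gamma$.
\end{proof}

\subsection{Choice of the boundary condition}
The main analytic input says that, on passing to a smaller disc, the mean flow changes little and determines the size of the plan. Its proof is given in Section~\ref{regSec}.

\begin{proposition}
\label{regProp}
There is $\theta_0=\theta_0(\gamma)\in(0,1/8]$ with the following property. Let $\lambda_n/g_n\to0$ and $g_n/r_n\to0$, and suppose that both colours have $(r_n,\lambda_n)$-cells. Let $\pi_n$ be monotone plans that are full in $D_{2r_n}$ and satisfy $\Lambda_{\pi_n}(2r_n)\le g_n$. Then, for each $\theta\in(0,\theta_0]$ and all large $n$,
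$$|J_{\pi_n}(\theta r_n)-J_{\pi_n}(\theta^2r_n)|\le\frac{g_n}{32}\qquad\text{and}\qquad\Lambda_{\pi_n}(2\theta r_n)\le|J_{\pi_n}(\theta r_n)|+\frac{g_n}{32}.$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{planeThm}]
Fix $\theta\le\theta_0$, put $r_k=\theta^{-k}$, and work on the event of Lemma~\ref{cellLem}. For a given plan, abbreviate $J_k=J_\pi(r_k)$ and $\Lambda_k=\Lambda_\pi(2r_k)$. There is $k_0$ such that, for every $k\ge k_0$, every monotone plan that is full in $D_{2r_{k+1}}$ satisfies
\begin{align}
\label{stepEq}
\Lambda_{k+1}\le8\cdot2^k\quad\Longrightarrow\quad|J_k-J_{k-1}|\le2^k/4\quad\text{and}\quad\Lambda_k\le|J_k|+2^k/4.
\end{align}
Indeed, a sequence of counterexamples with $k\to\infty$ would contradict Proposition~\ref{regProp}.

{\bf The finite problems.} Let $n\ge k_0$ be large. Put $r=r_{n+1}$ and $\lambda=\log r$, and use the $(r,\lambda)$-cells. For $|\xi|\le\frac32\cdot2^n$, give a red point $x$ the mass $|C(x)\cap D_{3r}|$ and a blue point $y$ the mass $|C(y)\cap(D_{3r}+\xi)|$. Let $\pi_\xi$ be the monotone plan with these marginals. It is full in $D_{2r}$ and continuous in $\xi$, by Lemma~\ref{planLem}.

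The plan
$$(x,y)\mapsto|D_{3r}\cap C(x)\cap(C(y)-\xi)|$$
has the same marginals, and all its displacements are within $2\lambda$ of $\xi$. Let $Z$ be the displacement $y-x$ under the probability distribution proportional to $\pi_\xi$. Optimality, and the fact that $\E Z$ depends only on the marginals, give
$$\|Z\|_\gamma\le|\xi|+2\lambda\qquad\text{and}\qquad|\E Z-\xi|\le2\lambda.$$
The first inequality yields $\Lambda_{n+1}\le\frac94(|\xi|+2\lambda)\le8\cdot2^n$.

Next, put $p=\min\{\gamma,2\}$. Both $Z$ and the constant $\xi$ have $L^p$-norm at most $|\xi|+2\lambda$, while their average has norm at least $|\xi|-\lambda$. Since $\lambda=o(2^n)$, uniform convexity gives $\|Z-\xi\|_p=o(2^n)$, uniformly in $\xi$. The disc $D_{r_n}$ contains $(1+o(1))|D_{r_n}|$ red points, a fixed proportion of the total mass. Hence, for large $n$,
\begin{align}
\label{topEq}
|J_n(\xi)-\xi|\le2^n/4.
\end{align}

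{\bf The degree argument.} We show by downward induction on $k=n,\dots,k_0$ that there is an open set $U_k\subset\{|\xi|<\frac32\cdot2^n\}$ such that
\begin{enumerate}
\item on $\overline{U_k}$, we have $|J_k|\le2\cdot2^k$, and $\Lambda_i\le4\cdot2^i$ for $k<i\le n+1$;
\item on $\partial U_k$, we have $|J_k|\ge2^k$, and the Brouwer degree $\deg(J_k,U_k,0)$ equals $1$.
\end{enumerate}
For $k=n$, the whole disc has these properties by \eqref{topEq}.

Given $U_k$, implication \eqref{stepEq} shows that $\Lambda_k\le4\cdot2^k$ and $|J_k-J_{k-1}|\le2^k/4$ on $\overline{U_k}$. On $\partial U_k$, the linear homotopy from $J_k$ to $J_{k-1}$ therefore avoids $0$, and $|J_{k-1}|>2^{k-1}$. It follows that
$$U_{k-1}=\{\xi\in U_k:\,|J_{k-1}(\xi)|<2^{k-1}\}$$
has its closure in $U_k$, and that $|J_{k-1}|=2^{k-1}$ on its boundary. Homotopy invariance and excision give $\deg(J_{k-1},U_{k-1},0)=1$. This completes the induction.

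{\bf The limit.} Since its degree is non-zero, $U_{k_0}$ is non-empty. Thus, for each large $n$ there is a monotone plan $\pi^n$, full in $D_{2r_{n+1}}$, with $\Lambda_k\le4\cdot2^k$ for all $k_0<k\le n+1$. For large $k$ and all $n\ge k$, the pairs in its support with an endpoint in $D_{r_k}$ have length at most $t_k$, where $t_k=o(r_k)$ does not depend on $n$. For $\gamma<\infty$, this follows from Lemma~\ref{longLem}. For $\gamma=\infty$, we can take $t_k=4\cdot2^k$.

Along a subsequence, $\pi^n$ converges pointwise to a function $\pi$ on $\red\times\blue$. All its marginals equal $1$, and its support is a locally finite graph satisfying \eqref{monEq} and the same length bounds. The marginals imply Hall's condition for finite sets of either colour. By Hall's theorem for locally finite graphs, the support contains a perfect matching $M$. This matching is $\gamma$-minimal, and $|M(x)-x|=o(|x|)$. For $\gamma=\infty$, we obtain $|M(x)-x|=O(|x|^\alpha)$ with $\alpha=\log2/\log(1/\theta)$, which is arbitrarily small for small $\theta$.
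\end{proof}

\section{Proof of Proposition~\ref{regProp}}
\label{regSec}
It suffices to prove the conclusion along a further subsequence of any given subsequence. We mostly suppress the index $n$ and put $\eps=g/r$ and $\sigma=\lambda/r$, so that $\eps\to0$ and $\sigma=o(\eps)$.

\subsection{The limiting flow}
Keep only those pairs in the support of $\pi$ that have an endpoint in $D_r$. They have length $o(r)$, by Lemma~\ref{longLem} if $\gamma<\infty$ and by assumption otherwise. Spread the mass of each pair $(x,y)$ uniformly over $C(x)\times C(y)$. Then divide lengths by $r$ and masses by $r^2$. This gives a measure $\nu$ on $\R^2\times\R^2$, carried by the union $G$ of the rescaled products of cells.

Both marginals of $\nu$ are bounded by Lebesgue measure and equal to it on $D=D_{3/4}$. Writing $z=(y-x)/\eps$, we have
$$\|z\|_{L^\gamma(\nu)}\le C\qquad\text{and}\qquad\sup_G|y-x|\to0.$$
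Let $j_n(x)$ be the conditional mean of $z$ given $x\in D$. Along a subsequence, $j_n$ converges to a field $j$, weakly in $L^\gamma(D)$, or weakly-$*$ if $\gamma=\infty$. For $\eta\in C_c^\infty(D)$,
$$0=\eps^{-1}\int(\eta(y)-\eta(x))\,\d\nu=\int j_n\cdot\nabla\eta+o(1).$$
Thus, $j$ is divergence-free. Moreover, for $s<1/2$,
\begin{align}
\label{JEq}
\frac{J_\pi(sr)}g\to\frac1{|D_s|}\int_{D_s}j.
\end{align}
Indeed, passing to cells changes $z$ by at most $2\sigma/\eps$, and the annulus of width $2\sigma$ around $\partial D_s$ is negligible by H\"older's inequality.

\begin{lemma}
\label{flowLem}
On $D_{1/2}$, the field $j$ has a modulus of continuity depending only on $\gamma$. Along a further subsequence, $\limsup\Lambda_\pi(sr)/g\le\sup_{D_s}|j|$ for all $s<1/2$.
\end{lemma}

Given this lemma, choose $\theta_0\le1/8$ such that the oscillation of $j$ on $D_{2\theta_0}$ is at most $1/64$. Proposition~\ref{regProp} then follows from \eqref{JEq}. We prove Lemma~\ref{flowLem} separately for $\gamma=\infty$ and $\gamma<\infty$.

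\subsection{The altruistic case}
Let $\gamma=\infty$. Then $|z|\le1+o(1)\le2$ on $G$, and $|j|\le1$. Any pairs $(x_i,y_i)\in G$ satisfy
\begin{align}
\label{approxEq}
\max_i|x_i-y_i|\le\max_i|x_i-y_{i+1}|+4\sigma.
\end{align}
Call $\ell$ a \emph{limit length at $x_*\in D$} if, along a subsequence, there are $(x_n,y_n)\in G$ with $x_n\to x_*$ and $|y_n-x_n|/\eps\to\ell$. The next result is a macroscopic counterpart of Lemma~\ref{wallLem}.

\begin{lemma}
\label{calLem}
Let $\ell$ be a limit length at $x_*$ and let $0<\ell'<\ell$. There is a set $A$ of locally finite perimeter in $D$ whose perimeter measure $P_A$ charges every neighbourhood of $x_*$ and satisfies
\begin{align}
\label{calEq}
\ell'\int\eta\,\d P_A\le\int_Aj\cdot\nabla\eta\qquad\text{for all non-negative }\eta\in C_c^\infty(D).
\end{align}
\end{lemma}
\begin{proof}
Put $t=\ell'\eps$. Consider the chains $(u_0,v_0),\dots,(u_k,v_k)$ in $G$, with $k\ge0$, that start at $(x_n,y_n)$ and satisfy $|u_{i-1}-v_i|<t$ for $1\le i\le k$. Let $S$ be the closure of the set of their last points $u_k$. By \eqref{approxEq}, $\operatorname{dist}(y_n,S)\ge t$ for large $n$. Let $S^+$ be the open $t$-neighbourhood of $S$, and put
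$$H=S^+\setminus S,\qquad f=\big(1-\operatorname{dist}(\cdot,S)/t\big)_+.$$
Then $|\nabla f|=\one_H/t$ almost everywhere.

If $(x,y)\in G$ and $y\in S^+$, then $x\in S$. Hence, for Lipschitz $\eta\ge0$ with compact support in $D$, we have $\int_{S^+}\eta\le\int\one_S(x)\eta(y)\,\d\nu$. Subtracting $\int_S\eta$ gives
\begin{align}
\label{layerEq}
\int_H\eta\le\int\one_S(x)(\eta(y)-\eta(x))\,\d\nu=-\int\one_{S^c}(x)(\eta(y)-\eta(x))\,\d\nu.
\end{align}
For smooth $\eta$, this yields
$$\ell'\int\eta|\nabla f|\le\int_Sj_n\cdot\nabla\eta+o(1).$$
Thus, $f$ is locally bounded in $BV(D)$, and $H$ has area $O(\eps)$ in each compact subset of $D$. Along a subsequence, $f$, $\one_S$ and $\one_{S^+}$ converge in $L^1_{\rm loc}(D)$ to the same indicator $\one_A$. Lower semicontinuity of the total variation gives \eqref{calEq}.

It remains to show that the boundary does not disappear at $x_*$. Let $(E,\phi)$ be either $(S^+,f)$ or $(S^c,1-f)$. In both cases, $E=\{\phi>0\}$ and $\phi=1$ on $E\setminus H$. Put
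$$V(\rho)=\eps^{-2}|E\cap D(x_n,\rho\eps)|,\qquad\Delta(\rho)=V(\rho+3)-V(\rho-2).$$
Since $S^+\supset D(x_n,t)$ and $S^c\supset D(y_n,t)$, we have $V(4)\ge\ell'^2$. In the rest of this proof, constants may depend on $\ell'$.

Let $\rho\ge4$ be such that $D(x_n,(\rho+3)\eps)\subset D$. Let $\eta$ be the radial function that equals $1$ on $D(x_n,\rho\eps)$ and decreases linearly to $0$ at radius $(\rho+1)\eps$. By \eqref{layerEq}, $\int_H\eta\le\eps^2\Delta(\rho)$, and therefore $\int|\nabla(\eta\phi)|\le C\eps\Delta(\rho)$. The Sobolev inequality $\|\eta\phi\|_2\le C\|\nabla(\eta\phi)\|_1$ now gives
$$V(\rho)\le\Delta(\rho)+C\Delta(\rho)^2.$$
As $V(\rho)\ge\ell'^2$, it follows that $V(\rho+3)\ge V(\rho-2)+c\sqrt{V(\rho-2)}$. By iteration, $V(\rho)\ge c\rho^2$. Hence, both $A$ and its complement have positive area in every disc around $x_*$, and $P_A$ charges each such disc.
\end{proof}

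\begin{proof}[Proof of Lemma~\ref{flowLem} for $\gamma=\infty$]
Write $j=\nabla^\perp\psi$, where $\psi$ is $1$-Lipschitz on $D$ and $\psi(0)=0$. We claim that $\psi$ is \emph{absolutely minimizing}. That is, if $O\Subset D$ is open and $\varphi$ is a Lipschitz function equal to $\psi$ outside $O$, then
\begin{align}
\label{amEq}
\|\nabla\psi\|_{L^\infty(O)}\le\|\nabla\varphi\|_{L^\infty(O)}.
\end{align}

Let $A$ be as in Lemma~\ref{calLem} and let $w$ be a bounded divergence-free field on $D$. Mollifying $w$ and integrating by parts shows that $\eta\mapsto\int_Aw\cdot\nabla\eta$ is a Radon measure $m_w$, with
\begin{align}
\label{traceEq}
|m_w|\le\|w\|_{L^\infty(U)}P_A\qquad\text{on every open }U\subset D.
\end{align}
Inequality \eqref{calEq} says that $m_j\ge\ell'P_A$.

Now, let $\ell>\ell'>0$, where $\ell$ is a limit length at a point $x_*$ with $\varphi(x_*)>\psi(x_*)$, and take the corresponding set $A$. Choose $\delta\in(0,\varphi(x_*)-\psi(x_*))$ such that $P_A$ does not charge $\{\varphi-\psi=\delta\}$. Put
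$$U=\{\varphi-\psi>\delta\},\qquad w=\nabla^\perp\max\{\psi,\varphi-\delta\}.$$
Since $w=j$ almost everywhere outside $U$, the measure $m_j-m_w$ is supported in $\overline U$ and has total mass zero. By \eqref{traceEq}, it does not charge $\partial U$. Therefore,
$$\ell'P_A(U)\le m_j(U)=m_w(U)\le\|\nabla\varphi\|_{L^\infty(O)}P_A(U).$$
As $P_A(U)>0$, we get $\ell\le\|\nabla\varphi\|_{L^\infty(O)}$. The case $\varphi(x_*)<\psi(x_*)$ is symmetric.

Hence, on every compact subset of $\{\varphi\ne\psi\}$, the upper limit of the essential supremum of $|j_n|$ is at most $\|\nabla\varphi\|_{L^\infty(O)}$, and the same bound holds for $|j|$. On $\{\varphi=\psi\}$, the two gradients agree almost everywhere. This proves \eqref{amEq}.

By Jensen's theorem \cite{jensen}, absolutely minimizing functions are infinity harmonic in the viscosity sense. Evans and Savin \cite{es} proved that, for some universal $\beta>0$, a bounded infinity harmonic function on the planar disc $D$ satisfies $\|\psi\|_{C^{1,\beta}(D_{1/2})}\le C\|\psi\|_{L^\infty(D)}$. This gives the modulus of continuity of $j$.

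Finally, applying \eqref{calEq} and \eqref{traceEq} on small discs around $x_*\in D_{1/2}$ shows that every limit length at $x_*$ is at most $|j(x_*)|$. This is the asserted bound on $\Lambda_\pi$.
\end{proof}

\subsection{Finite exponents}
For finite $\gamma$, linear programming duality takes the place of the walls.

\begin{proof}[Proof of Lemma~\ref{flowLem} for $\gamma<\infty$]
Put $q=\gamma/(\gamma-1)$. By \eqref{monEq} and duality, there are potentials $u$ and $v$ on the rescaled red and blue endpoints of the retained pairs such that $u(x)+v(y)\le|x-y|^\gamma$, with equality on these pairs. Extend the potentials as constants on the cells. They are then defined on all of $D$, and
\begin{align}
u(x)+v(y)&\le(|x-y|+2\sigma)^\gamma&&\text{wherever defined,}\label{upEq}\\
u(x)+v(y)&\ge(|x-y|-2\sigma)_+^\gamma&&\text{on }G.\label{lowEq}
\end{align}

First, we establish compactness of $U_n=\eps^{1-\gamma}u$. If $(x,y)\in G$ and $x'\in D$ satisfies $|x'-x|\le\eps$, then \eqref{upEq} and \eqref{lowEq} give
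$$U_n(x')-U_n(x)\le C\eps(1+|z|)^{\gamma-1}.$$
Let $m_n(x)$ be the conditional mean of $(1+|z|)^{\gamma-1}$ given $x$. This function is bounded in $L^q(D)$, and
$$|U_n(x')-U_n(x)|\le C\eps\big(m_n(x)+m_n(x')\big)$$
for almost all $x,x'\in D$ with $|x-x'|\le\eps$. Thus, on $D'=D_{2/3}$, the mollification of $U_n$ at scale $\eps$ has its gradient bounded in $L^q$, and differs from $U_n$ by $O(\eps)$ in $L^q$. Add a suitable constant to $u$ and subtract it from $v$. By Rellich's theorem, along a subsequence $U_n\to U$ in $L^q(D')$, where $\|\nabla U\|_{L^q(D')}\le C$.

Now, let $\eta\in C_c^\infty(D')$ be non-negative. By \eqref{lowEq} and the form of the marginals,
\begin{align}
\label{energyEq}
\int\eta(x)|z|^\gamma\,\d\nu\le\eps^{-\gamma}\int\eta\,(u+v)+\eps^{-1}\int U_n(x)(\eta(y)-\eta(x))\,\d\nu+o(1).
\end{align}
Since $\sup_G|y-x|\to0$, Taylor's formula and H\"older's inequality show that the second term on the right converges to $\int Uj\cdot\nabla\eta$. This equals $-\int\eta\,j\cdot\nabla U$, because $j$ is divergence-free.

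To bound the first term, let $w$ be a smooth compactly supported vector field and apply \eqref{upEq} with $x=y-\eps w(y)$. The first term is then at most
$$\int\eta\,(|w|+2\sigma/\eps)^\gamma+\eps^{-1}\int\eta(y)\big(U_n(y)-U_n(y-\eps w(y))\big)\,\d y.$$
After the change of variables $x=y-\eps w(y)$, the last summand becomes $-\int U_n\operatorname{div}(\eta w)+o(1)$, which converges to $\int\eta\,w\cdot\nabla U$. Combining this with \eqref{energyEq}, Jensen's inequality and weak lower semicontinuity gives
$$\int\eta|j|^\gamma\le\liminf\int\eta(x)|z|^\gamma\,\d\nu\le\limsup\int\eta(x)|z|^\gamma\,\d\nu\le\int\eta\big(|w|^\gamma+(w-j)\cdot\nabla U\big).$$
By density, this holds for every $w\in L^\gamma(D')$.

Taking $w=j$ shows that $\int\eta(x)|z|^\gamma\,\d\nu\to\int\eta|j|^\gamma$. It also shows that $j$ minimizes $w\mapsto\int\eta(|w|^\gamma+w\cdot\nabla U)$, so that $\nabla U=-\gamma|j|^{\gamma-2}j$. Consequently,
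$$\operatorname{div}\big(|\nabla U|^{q-2}\nabla U\big)=0\qquad\text{in }D'.$$
For weak solutions of this equation, $\nabla U$ is H\"older continuous on $D_{1/2}$, with exponent and norm controlled by $q$ and $\|\nabla U\|_{L^q(D')}$; see \cite{dib}. This gives the modulus of continuity of $j$. Finally, letting $\eta$ decrease to the indicator of $\overline{D_s}$ yields
$$\limsup\frac{\Lambda_\pi(sr)^\gamma}{g^\gamma}\le\frac1{|D_s|}\int_{D_s}|j|^\gamma,$$
which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{akt} M.~Ajtai, J.~Koml\'os and G.~Tusn\'ady. On optimal matchings. \emph{Combinatorica}, 4:259--264, 1984.
\bibitem{aggt} V.~Armegioiu, M.~Goldman, F.~Grotto and D.~Trevisan. Exact asymptotics for the 2D Euclidean random matching problem. arXiv:2609.08717, 2026.
\bibitem{al} M.~Avellaneda and F.-H.~Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.}, 40:803--847, 1987.
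\bibitem{bjr} G.~Bouchitt\'e, C.~Jimenez and M.~Rajesh. A new $L^\infty$ estimate in optimal mass transport. \emph{Proc. Amer. Math. Soc.}, 135:3525--3535, 2007.
\bibitem{cdj} T.~Champion, L.~De~Pascale and P.~Juutinen. The $\infty$-Wasserstein distance: local solutions and existence of optimal transport maps. \emph{SIAM J. Math. Anal.}, 40:1--20, 2008.
\bibitem{copw} X.~Cheng, F.~Otto, M.~Palmieri and A.~Wachtel. A geometrically linear approximation of min-max optimal matching. arXiv:2609.08680, 2026.
\bibitem{dib} E.~DiBenedetto. $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations. \emph{Nonlinear Anal.}, 7:827--850, 1983.
\bibitem{es} L.~C.~Evans and O.~Savin. $C^{1,\alpha}$ regularity for infinity harmonic functions in two dimensions. \emph{Calc. Var. Partial Differential Equations}, 32:325--347, 2008.
\bibitem{ffs} D.~S.~Fisher, J.~Fr\"ohlich and T.~Spencer. The Ising model in a random magnetic field. \emph{J. Stat. Phys.}, 34:863--870, 1984.
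\bibitem{gts} N.~Garc\'ia~Trillos and D.~Slep\v{c}ev. On the rate of convergence of empirical measures in $\infty$-transportation distance. \emph{Canad. J. Math.}, 67:1358--1383, 2015.
\bibitem{gho} M.~Goldman, M.~Huesmann and F.~Otto. A large-scale regularity theory for the Monge--Amp\`ere equation with rough data and application to the optimal matching problem. arXiv:1808.09250, 2018.
\bibitem{hl} C.~Hirsch and G.~Last. On maximal hard-core thinnings of stationary particle processes. \emph{J. Stat. Phys.}, 170:554--583, 2018.
\bibitem{hol} A.~E.~Holroyd. Geometric properties of Poisson matchings. \emph{Probab. Theory Related Fields}, 150:511--527, 2011.
\bibitem{hjw} A.~E.~Holroyd, S.~Janson and J.~W\"astlund. Minimal matchings of point processes. \emph{Probab. Theory Related Fields}, 184:571--611, 2022.
\bibitem{hpps} A.~E.~Holroyd, R.~Pemantle, Y.~Peres and O.~Schramm. Poisson matching. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:266--287, 2009.
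\bibitem{hmo} M.~Huesmann, F.~Mattesini and F.~Otto. There is no stationary $p$-cyclically monotone Poisson matching in 2D. arXiv:2311.17687, 2023.
\bibitem{jensen} R.~Jensen. Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient. \emph{Arch. Rational Mech. Anal.}, 123:51--74, 1993.
\bibitem{koch} L.~Koch. Geometric linearisation for optimal transport with strongly $p$-convex cost. \emph{Calc. Var. Partial Differential Equations}, 63, 2024.
\bibitem{ls} T.~Leighton and P.~Shor. Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. \emph{Combinatorica}, 9:161--187, 1989.
\bibitem{sy} P.~W.~Shor and J.~E.~Yukich. Minimax grid matching and empirical measures. \emph{Ann. Probab.}, 19:1338--1348, 1991.
\end{thebibliography}

\end{document}
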